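# Discrete-time Inozemtsev system and its Lagrangian 1-form structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a discrete-time version of the Inozemtsev system, the elliptic Calogero–Moser system of type $BC_N$, for any number of particles and five independent couplings. Its Lagrangian is an explicit expression in Weierstrass sigma functions, with auxiliary variables on the edges of the time lattice. The resulting symplectic correspondence has a Lax pair and preserves the integrals of the continuous system. We prove that the flows with different lattice parameters commute and that the closure relation holds, separately for the coefficient of each coupling. One branch is an exact shift of the times of the continuous hierarchy. This carries the Lagrangian 1-form structure found by Yoo-Kong, Lobb and Nijhoff for the rational model of type $A$ to the elliptic models of the other classical root systems.

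## 1. Introduction

Calogero–Moser (CM) systems describe particles on a line with an inverse-square interaction, or its hyperbolic and elliptic deformations. They have versions for every root system [1]. Those of types $B_N$, $C_N$, $D_N$ and $BC_N$ are special cases or limits of the Inozemtsev system [2],

$$H=\frac12\sum_{i=1}^Np_i^2-g^2\sum_{i<j}\big[\wp(q_i-q_j)+\wp(q_i+q_j)\big]-\frac12\sum_{i=1}^N\sum_{k=0}^3g_k^2\,\wp(q_i-\omega_k),\tag{1.1}$$

where the $\omega_k$ are the half-periods. This system has a $2N\times2N$ Lax matrix [3], a description as a Hitchin system [4, 5] and a classical $r$-matrix [5].

In type $A$ an integrable time discretization was found by Nijhoff and Pang [6], cf. also [7, 8]. Yoo-Kong, Lobb and Nijhoff [9] showed in the rational case that two such flows are compatible and that their Lagrangians obey a closure relation. This was the first Lagrangian 1-form in the sense of [10]. The hyperbolic and relativistic models of type $A$ followed [11, 12], as did Toda-type systems [13] and a general theory [14]. In continuous time, 1-forms are now known for the elliptic models of type $A$ [15] and for Hitchin systems [16].

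For (1.1) with general $N$ and general couplings we know of no discrete-time Lagrangian. The geometric theory of Bäcklund transformations [17, 18] leads one to expect integrable correspondences, but does not supply their generating function in particle coordinates. The closest explicit results are the Bäcklund transformation of the $BC$-type Toda lattice [19] and the kernel functions of Langmann and Takemura [20], who suggested that these could yield classical Bäcklund transformations. Those kernels intertwine stationary Hamiltonians under a linear condition on the couplings. They also change the couplings, and they contain no free parameter to serve as a time step.

Here we give a Lagrangian, (3.2), which has a free lattice parameter and needs no relation between the couplings. Our main result, Theorem 3, is its 1-form structure. We borrow the pole ansatz from [21, 6], the notion of spectrality from [8], the use of the Bäcklund parameter as a Hamiltonian time from [22], and the link between spectrality and closure from [14].

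Section 2 derives the discrete-time system and its Lax pair. Section 3 presents the Lagrangian and the closure relation. Section 4 treats the continuum limit, and Section 5 the hyperbolic and rational cases. Two longer proofs are in the appendices.

## 2. Pole expansion and the discrete-time system

All variables are complex. Let $\sigma,\zeta,\wp$ be the Weierstrass functions of a lattice $\Lambda$ with half-periods $\omega_0=0,\omega_1,\omega_2,\omega_3$. Put $\eta(\omega)=\zeta(x+\omega)-\zeta(x)$ for $\omega\in\Lambda$, and $\eta_k=\frac12\eta(2\omega_k)$. We use

$$\sigma_0=\sigma,\qquad \sigma_k(x)=e^{-\eta_kx}\frac{\sigma(x+\omega_k)}{\sigma(\omega_k)}\quad(k=1,2,3),\qquad \Phi(x,u)=\frac{\sigma(x+u)}{\sigma(x)\sigma(u)}.$$

The functions $\zeta_k=\sigma_k'/\sigma_k$ are odd, and $\sum_{k=0}^3\zeta_k(x)=2\zeta(2x)$.

A function has *character* $s$ if $f(x+\omega)=e^{\eta(\omega)s}f(x)$ for all $\omega\in\Lambda$. An example is $\Phi(\cdot,s)$. By *Liouville's theorem* we mean the standard fact that an entire function of character $s\notin\Lambda$ is zero.

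Set

$$\nu_k=g_k-\frac g2,\qquad \gamma=(N-1)g+\frac12\sum_kg_k,\qquad\text{and assume } g\gamma\ne0.\tag{2.1}$$

For $N\ge2$ this excludes no interacting system: the change $g\to-g$ preserves $H$ and alters $\gamma$.

Indices $a,b$ run over $\pm1,\dots,\pm N$, with $q_{-a}=-q_a$ and $p_{-a}=-p_a$. The phase space consists of the $(q,p)$ for which the $2N$ points $q_a$ are distinct modulo $\Lambda$. We identify points related by signed permutations, or by shifts of the $q_i$ by periods.

**The Lax matrix.** Up to a diagonal gauge, the Lax matrix of [3, 5] is

$$L_{ab}(u)=p_a\delta_{ab}+g(1-\delta_{ab})\Phi(q_a-q_b,u)+\delta_{a,-b}\,v(q_a,u),\tag{2.2}$$

$$v(x,u)=\sum_k\nu_k\frac{\sigma_k(x+2u)}{\sigma_k(x)\sigma(2u)}=\sum_k\nu_ke^{2\eta_ku}\,\Phi(x-\omega_k,2u).$$

As a function of $x$, $v$ has character $2u$ and simple poles at the $\omega_k$, with residues $\nu_ke^{2\eta_ku}$. As a function of $u$, by Legendre's relation, it has character $2x$ and simple poles at the $\omega_k$, with residues $c_ke^{2\eta_kx}$. Each $c_k$ has the form $\frac12(\nu_0\pm\nu_1\pm\nu_2\pm\nu_3)$, and $c_0=\frac12\sum_k\nu_k=\gamma-Ng$.

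Let $Q=\operatorname{diag}(q_a)$, $R_{ab}=\delta_{a,-b}$ and $\mathbf e=(1,\dots,1)^T$. Then $L_{ab}$ has character $q_a-q_b$, and

$$\operatorname*{Res}_{u=\omega_k}L=c_ke^{2\eta_kQ}R+\delta_{k0}\,g(\mathbf e\mathbf e^T-1),\tag{2.3}$$

$$L(-u)=-RL(u)R,\qquad L(q,-p;u)=R\,L(q,p;u)^TR.\tag{2.4}$$

Comparison of the double poles in $q$ shows that $\frac14\operatorname{tr}L(u)^2-H$ depends only on $u$.

**The eigenvectors.** Take points $y_1,\dots,y_{2N}$ and put

$$z=-\sum_ly_l,\qquad Y(x)=\prod_{l=1}^{2N}\sigma(x-y_l),\qquad T(x)=\prod_a\sigma(x-q_a).$$

We call $(q,y)$ *regular* if $2z\notin\Lambda$ and the $6N$ points $\pm q_i,\pm y_l$ are distinct modulo $\Lambda$. The function $T$ is even, and $Y/T$ has character $z$. Hence

$$\frac{Y(x)}{T(x)}=\sum_b\alpha_b\Phi(x-q_b,z),\qquad \alpha_b=\frac{Y(q_b)}{T'(q_b)}.\tag{2.5}$$

The constant terms of (2.5) at $x=q_a$ give

$$\sum_{b\ne a}\Phi(q_a-q_b,z)\,\alpha_b=\alpha_a\Big[\frac{Y'(q_a)}{Y(q_a)}-\sum_{b\ne a}\zeta(q_a-q_b)-\zeta(z)\Big].$$

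Moreover $\alpha_{-a}=-\alpha_aY(-q_a)/Y(q_a)$. Therefore

$$L(z)\alpha=\mu\alpha\iff p_a=F(q_a)+G_a\ \text{ for all }a,\tag{2.6}$$

where $G_a=g\sum_{b\ne a}\zeta(q_a-q_b)$ and

$$F(x)=\mu+g\zeta(z)-g\frac{Y'(x)}{Y(x)}+v(x,z)\frac{Y(-x)}{Y(x)}.\tag{2.7}$$

The last term of $F$ is elliptic. Its residue at $\omega_k$ is $\nu_k$, because $Y(\omega_k)=e^{2\eta_kz}Y(-\omega_k)$, and its residues sum to zero. So for some constants $F_0$ and $r_l$,

$$F(x)=F_0+\sum_lr_l\,\zeta(x-y_l)+\sum_k\nu_k\zeta_k(x),\qquad \sum_lr_l=-2\gamma.\tag{2.8}$$

Since $G_{-a}=-G_a$, the momenta in (2.6) satisfy $p_{-a}=-p_a$ exactly when the $q_a$ are zeros of $F(x)+F(-x)$. By (2.8) this is a nonzero even elliptic function with at most simple poles at the $4N$ points $\pm y_l$. In general it therefore has $2N$ further zeros. These will be the new positions.

**Definition.** A *step* with lattice parameter $z$ and eigenvalue $\mu$ is a triple $(q,\tilde q,y)$, with $(q,y)$ and $(\tilde q,y)$ regular, such that for some constant $C$

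$$F(x)+F(-x)=C\,\frac{T(x)\tilde T(x)}{Y(x)Y(-x)}.\tag{2.9}$$

It leads from $(q,p)$ to $(\tilde q,\tilde p)$, where

$$p_a=-F(q_a)-G_a,\qquad \tilde p_a=F(\tilde q_a)+\tilde G_a.\tag{2.10}$$

Here and below, a tilde marks a quantity formed with $\tilde q,\tilde p$ in place of $q,p$.

To compute a step from $(q,p)$, choose a simple eigenvalue $\mu$ of $L(q,p;z)$. By (2.4) it is also a simple eigenvalue of $L(q,-p;z)$. Inserting the eigenvector of the latter in (2.5) determines $y$. Then

$$\Pi=\big[F(x)+F(-x)\big]\prod_l\big(\wp(x)-\wp(y_l)\big)\tag{2.11}$$

is a polynomial in $\wp(x)$ of degree at most $2N$. It has the roots $\wp(q_i)$, and its other roots are the $\wp(\tilde q_i)$. The step exists if $(q,y)$ is regular, $\Pi$ has degree $2N$ and $(\tilde q,y)$ is regular. Its end point is then unique. Thus the branches of the correspondence are labelled by the $2N$ eigenvalues of $L(z)$.

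**Remark.** Suppose that all $\nu_k$ vanish. The logarithmic derivative of (2.9) is then the semi-discrete KP equation of [6, 9], with tau functions $T(x)$, $Y(x)$, $Y(-x)$, $\tilde T(x)$ at the corners of a square. In this case a step is the diagonal of a square for the $2N$-particle model of type $A$. The term containing $v$ supplies the other four couplings.

**The Lax pair.** Consider

$$B(x,x')=Y(x)Y(-x')\,\Phi(x-x',u-z)-Y(-x)Y(x')\,\Phi(x-x',u+z).$$

The quotient $B/(\tilde T(x)T(x'))$ has character $u$ in $x$ and character $-u$ in $x'$. The poles of $B$ at $x=x'$ cancel, so $B$ is entire in $x$ and $x'$. Define

$$M_{ab}(u)=-\frac{B(\tilde q_a,q_b)}{\tilde T'(\tilde q_a)T'(q_b)}=\tilde\alpha_a\alpha_{-b}\,\Phi(\tilde q_a-q_b,u-z)-\tilde\alpha_{-a}\alpha_b\,\Phi(\tilde q_a-q_b,u+z).\tag{2.12}$$

**Proposition 1.** *For every step, $M(u)$ is invertible when $u\not\equiv0,\pm z$ modulo $\Lambda$, and*

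$$\tilde L(u)M(u)=M(u)L(u).\tag{2.13}$$

*In particular a step preserves the characteristic polynomial of $L(u)$, and hence $H$.*

*Proof.* For $u\not\equiv0,\pm z$, Liouville's theorem in each variable gives

$$\frac{B(x,x')}{\tilde T(x)T(x')}=-\sum_{a,b}\Phi(x-\tilde q_a,u)\,M_{ab}(u)\,\Phi(x'-q_b,-u).$$

The matrix $B(y_l,y_m)=\delta_{lm}Y'(y_l)Y(-y_l)$ is invertible. Hence so is $M(u)$.

Assume first that $\tilde q_a-q_b\notin\Lambda$ for all $a,b$. The entries of $Z=\tilde LM-ML$ have characters $\tilde q_a-q_b$, and at most simple poles at $\pm z$ and the $\omega_k$. It suffices to show that all residues vanish.

The residue of $M$ at $u=z$ is $\tilde\alpha(R\alpha)^T$. By (2.6), (2.10) and (2.4), $\tilde\alpha$ is a right eigenvector of $\tilde L(z)$ and $R\alpha$ is a left eigenvector of $L(z)$, both with eigenvalue $\mu$. So $Z$ is regular at $z$. Since $M(-u)=RM(u)R$, it is also regular at $-z$.

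The same symmetry and quasi-periodicity give

$$e^{2\eta_k\tilde Q}R\,M(\omega_k)=M(\omega_k)\,e^{2\eta_kQ}R,$$

so the terms with $c_k$ in (2.3) cancel. There remains $g[\mathbf e\mathbf e^T,M(0)]$. For $u=0$, the functions $B/\tilde T(x)$ and $B/T(x')$ are elliptic in $x$ and $x'$ respectively. Their residues sum to zero, which gives $\mathbf e^TM(0)=0$ and $M(0)\mathbf e=0$. Thus $Z=0$.

To remove the assumption, fix $y$ and vary $\mu$. The polynomial $\Pi$ is $2\mu\prod_l(\wp-\wp(y_l))$ plus a fixed polynomial, so its roots are simple for all but finitely many $\mu$. As $B$ is entire, (2.13) follows by continuity. ∎

## 3. The Lagrangian 1-form and the closure relation

Expand the right-hand side of (2.9) in partial fractions:

$$K(x):=\frac{T(x)\tilde T(x)}{Y(x)Y(-x)}=K_0+\sum_l\kappa_l\big[\zeta(x-y_l)-\zeta(x+y_l)\big].$$

The sum of the residues $\kappa_l$ is

$$\kappa=\sum_{l=1}^{2N}\frac{\prod_{i=1}^N\sigma(y_l-q_i)\,\sigma(y_l+q_i)\,\sigma(y_l-\tilde q_i)\,\sigma(y_l+\tilde q_i)}{\sigma(2y_l)\prod_{m\ne l}\sigma(y_l-y_m)\,\sigma(y_l+y_m)}.\tag{3.1}$$

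The Lagrangian is

$$\boxed{\ \mathcal L(q,\tilde q;y)=W(q)+W(\tilde q)-U(y)-\gamma\log\kappa+g\log\sigma(z)\ }\tag{3.2}$$

with

$$W(q)=g\sum_{i<j}\log\big[\sigma(q_i-q_j)\sigma(q_i+q_j)\big]+\sum_{i,k}g_k\log\sigma_k(q_i),$$

$$U(y)=g\sum_{l<m}\log\sigma(y_l+y_m)+\sum_{l,k}g_k\log\sigma_k(y_l).$$

The variables $y$ are varied with the lattice parameter $z=-\sum_ly_l$ held fixed. Stationarity in $y$ therefore means that all $2N$ derivatives $\partial\mathcal L/\partial y_l$ are equal. In these derivatives we regard $z$ as a function of $y$.

**Proposition 2.** *Let $(q,y)$ and $(\tilde q,y)$ be regular. Then $(q,\tilde q,y)$ is a step with eigenvalue $\mu$ if and only if $\kappa\ne0$ and $\partial\mathcal L/\partial y_l=\mu$ for all $l$. In that case $p_i=-\partial\mathcal L/\partial q_i$ and $\tilde p_i=\partial\mathcal L/\partial\tilde q_i$. Hence, on any family of steps,*

$$d\mathcal L=\tilde p\cdot d\tilde q-p\cdot dq-\mu\,dz.\tag{3.3}$$

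*Proof.* By (2.8), equation (2.9) says that $r_l=C\kappa_l$ and $2F_0=CK_0$. This forces $C\kappa=-2\gamma$. So (2.9) holds if and only if $\kappa\ne0$ and $F=f$, where

$$f(x)=-\frac{\gamma}{\kappa}\Big[K_0+2\sum_m\kappa_m\zeta(x-y_m)\Big]+\sum_k\nu_k\zeta_k(x).$$

Write $\kappa$ as a contour integral of $K$ around the points $y_m$. Then $\partial\kappa/\partial y_l$ is the sum of the residues of $K(x)[\zeta(x-y_l)-\zeta(x+y_l)]$ at these points. The terms containing $\zeta(y_l-y_m)$ cancel, leaving

$$\frac{\partial\kappa}{\partial y_l}=K_0-2\sum_{m=1}^{2N}\kappa_m\zeta(y_l+y_m).$$

The duplication formula and (2.7) give

$$\frac{\partial U}{\partial y_l}=g\sum_{m=1}^{2N}\zeta(y_l+y_m)+\sum_k\nu_k\zeta_k(y_l),\qquad F(-y_l)=\mu+g\zeta(z)+g\sum_{m=1}^{2N}\zeta(y_l+y_m).$$

Combining these, we obtain

$$\frac{\partial\mathcal L}{\partial y_l}-\mu=f(-y_l)-F(-y_l).\tag{3.4}$$

If $F=f$, the right-hand side vanishes. Conversely, suppose it vanishes for all $l$. The function $f-F$ is elliptic, with at most simple poles at the $y_l$. Then $(f-F)(x)\,Y(x)/Y(-x)$ is entire and has character $2z\notin\Lambda$, so $f=F$.

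For a step, $F(\tilde q_i)=\frac12[f(\tilde q_i)-f(-\tilde q_i)]$. Thus

$$\tilde p_i=-\frac\gamma\kappa\sum_l\kappa_l\big[\zeta(\tilde q_i-y_l)+\zeta(\tilde q_i+y_l)\big]+\sum_k\nu_k\zeta_k(\tilde q_i)+\tilde G_i.$$

The first term is $-\gamma\,\partial\log\kappa/\partial\tilde q_i$, and the other two add up to $\partial W(\tilde q)/\partial\tilde q_i$. The computation for $-p_i$ is the same. ∎

By (3.3) the correspondence is symplectic for fixed $z$. It preserves the functions $\operatorname{tr}L(u)^{2n}$, $1\le n\le N$. These are independent, since their leading terms are $2\sum_ip_i^{2n}$, and they Poisson commute by [5, Theorem 5.1]. The correspondence is therefore Liouville integrable.

**The variational principle.** Consider a lattice $\mathbb Z^J$ with parameter $z_j$ in direction $j$. Place variables $q$ on its vertices and variables $y$ on its edges. The action of a lattice curve is the sum of $\mathcal L$ over its edges, with a minus sign for an edge traversed backwards.

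By Proposition 2, the actions of all curves are stationary precisely when every edge is a step and all edges at a vertex assign it the same momentum. Explicitly,

$$F_{\rm in}(q_a)+F_{\rm out}(q_a)+2g\sum_{b\ne a}\zeta(q_a-q_b)=0\tag{3.5}$$

for every edge entering and every edge leaving the vertex. For two edges in one direction this is the equation of motion. For different directions it gives the counterparts of the constraint equations of [9].

By Proposition 1 the spectrum of $L(z_j)$ is the same at all vertices. We may therefore use one eigenvalue $\mu_j$ on all edges of direction $j$.

To state the closure relation, write $\mathcal L=g\log A+\frac12\sum_kg_k\log A_k$, where

$$A=\frac{\sigma(z)\prod_{i<j}\prod_\pm\sigma(q_i\pm q_j)\,\sigma(\tilde q_i\pm\tilde q_j)}{\kappa^{N-1}\prod_{l<m}\sigma(y_l+y_m)},\qquad A_k=\frac{\prod_i\sigma_k(q_i)^2\sigma_k(\tilde q_i)^2}{\kappa\prod_l\sigma_k(y_l)^2}.\tag{3.6}$$

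The shift $q_i\to q_i+\omega$ multiplies $\kappa$ by $e^{\eta(\omega)(2q_i+\omega)}$, and $y_l\to y_l+\omega$ multiplies it by $e^{-\eta(\omega)(2y_l+\omega)}$. It follows that $A$ and the $A_k$ are elliptic in each $q_i$, $\tilde q_i$ and $y_l$.

**Theorem 3.** *Let $\mu_1,\mu_2$ be simple eigenvalues of $L(z_1),L(z_2)$ at $(q,p)$. Denote the steps with data $(z_1,\mu_1)$ and $(z_2,\mu_2)$ by a tilde and a hat, and suppose that they can be performed in both orders. Then both orders lead to the same point of phase space. With one labelling of the particles at each corner of the resulting square,*

$$X_{(1)}\widetilde X_{(2)}=X_{(2)}\widehat X_{(1)}\qquad\text{for each of }X=A,A_0,A_1,A_2,A_3,\tag{3.7}$$

*where the subscript gives the direction of the edge. Consequently, for suitable branches of the logarithms,*

$$\widehat{\mathcal L}_{(1)}-\mathcal L_{(1)}-\widetilde{\mathcal L}_{(2)}+\mathcal L_{(2)}=0.\tag{3.8}$$

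The proof is in Appendix B.

It follows that the overdetermined system (2.9), (3.5) is consistent in any number of directions. Initial data $(q,p)$ and simple eigenvalues $\mu_1,\dots,\mu_J$ determine a solution on every box of $\mathbb Z^J$ on which the steps exist. By (3.7), each $X$ is a ratio of the values of a single function at the two ends of the edge. With the corresponding logarithms, the action of a curve depends only on its end points.

## 4. The continuum limit

The matrix $zL(z)$ is holomorphic at $z=0$, where it equals $g(\mathbf e\mathbf e^T-1)+c_0R$. The eigenvalues of this matrix are:

- $\mu_0=(2N-1)g+c_0$, on $\mathbf e$;
- $-g+c_0=\mu_0-2Ng$, on the $R$-even vectors orthogonal to $\mathbf e$;
- $-g-c_0=\mu_0-2\gamma$, on the $R$-odd vectors.

By (2.1), $\mu_0$ is simple. For small $z$ it gives a simple eigenvalue of $L(z)$, which we call *principal*. By (2.4) this eigenvalue is odd in $z$:

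$$\mu(z;q,p)=\frac{\mu_0}z+\sum_{n\ge1}H_n(q,p)\,z^{2n-1}.\tag{4.1}$$

The constant term of $L(z)$ is $\operatorname{diag}(p_a)+L_0(q)$. By (2.4), $L_0$ is antisymmetric and anticommutes with $R$. With $w=L_0\mathbf e$, second-order perturbation theory gives

$$H_1=\frac1{2N}\sum_a\frac{(p_a-w_a)(p_a+w_a)}{2\gamma}+\dots=\frac1{2N\gamma}\sum_ip_i^2+\dots,\tag{4.2}$$

where the dots denote functions of $q$ alone.

The following lemma is proved in Appendix A.

**Lemma 4.** *Near any point of phase space, the step with the principal eigenvalue exists for all small $z\ne0$. The quantities $y$, $\tilde q$, $\tilde p$, $z^{2N-2}A$ and $zA_k$ are holomorphic in $q,p,z$ and the couplings, including at $z=0$. At $z=0$ we have $z^{2N-2}A=-2^{N-1}N^N$ and $zA_k=-2$. For some $\xi=\xi(q,p)$,*

$$\tilde q=q+z^2\xi+O(z^3),\qquad \tilde p+p=4N\gamma\,\xi+O(z).\tag{4.3}$$

On this branch $\mu$ is also the principal eigenvalue at $(\tilde q,\tilde p)$, because $z\mu\to\mu_0$. The exterior derivative of (3.3) is

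$$d\tilde p\wedge d\tilde q-d\mu\wedge dz=dp\wedge dq.$$

Thus $(\tilde q,\tilde p,z)$ are local coordinates, and the vector field $\partial_z$ at fixed $(q,p)$ lies in the kernel of the left-hand side. This gives Hamilton's equations

$$\partial_z\tilde q=\frac{\partial\mu(z;\tilde q,\tilde p)}{\partial\tilde p},\qquad \partial_z\tilde p=-\frac{\partial\mu(z;\tilde q,\tilde p)}{\partial\tilde q}.\tag{4.4}$$

By (4.2), the first equation at order $z$ says that $\tilde p|_{z=0}=2N\gamma\xi$. Comparison with (4.3) yields $\tilde p|_{z=0}=p$. So the principal step tends to the identity as $z\to0$. In particular, principal steps exist on any given finite box when the $z_j$ are small.

By Proposition 1 the flow (4.4) preserves $H$ and every $H_m$. Hence $\{H_n,H\}=\{H_n,H_m\}=0$. The difference $H_1-H/(N\gamma)$ depends only on $q$ and commutes with $H$, so it is constant.

Finally, Lemma 4 lets us fix the logarithms so that

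$$\mathcal L=\text{const}-\mu_0\log z+S,$$

with $S$ holomorphic and zero at $z=0$. By (3.3), $\partial_zS=\tilde p\cdot\partial_z\tilde q-\sum_nH_nz^{2n-1}$. We have proved the following.

**Proposition 5.** *The $H_n$ Poisson commute, and $H_1=H/(N\gamma)+\mathrm{const}$. For small $z$ the principal step is the time-one map of the Hamiltonian $\sum_nH_nz^{2n}/(2n)$. That is, it shifts the times of the hierarchy by $t_n\mapsto t_n+z^{2n}/(2n)$. Along this shift,*

$$\mathcal L=\mathrm{const}-\mu_0\log z+\int\Big(p\cdot dq-\sum_nH_n\,dt_n\Big).\tag{4.5}$$

*In particular, with $h=z^2/(2N\gamma)$,*

$$\tilde q=q+h\,p+O(h^2),\qquad \tilde p=p-h\,\frac{\partial H}{\partial q}+O(h^2).$$

Thus (3.2) gives the exact action of the continuous hierarchy over one step. Since $\partial\tilde q/\partial p$ is invertible for small $h\ne0$, the variables $y$ can be eliminated locally. This leaves an ordinary discrete Lagrangian $\mathcal L(q,\tilde q)$.

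## 5. The hyperbolic and rational cases

The functions $\sigma_k(x)$ are entire in $x$ and in the numbers $e_j=\wp(\omega_j)$, subject to $e_1+e_2+e_3=0$. Also $\wp(x-\omega_k)=-\zeta_k'(x)$. Appendix A builds the principal step from these functions by the implicit function theorem, so the step remains holomorphic where some $e_j$ coincide. By continuity, principal steps there still satisfy the variational equations of Proposition 2, the Lax equation, Proposition 5 and Theorem 3.

A factor $e^{cx^2}$ common to all four $\sigma_k$ cancels from (3.6). We may therefore make the following substitutions in (3.2):

- $(\sigma_0,\sigma_1,\sigma_2,\sigma_3)=(\sinh x,\cosh x,1,1)$ gives the $BC_N$ Sutherland system with three independent couplings;
- $(\sigma_0,\sigma_1,\sigma_2,\sigma_3)=(x,1,1,1)$ gives the rational $B_N$ system, and $D_N$ when $g_0=0$.

In both cases some $g_k$ drop out of the equations of motion of $H$. Hence $\gamma\neq0$ becomes a free parameter of the discretization.

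**Example.** Take the rational case with $N=1$, and put $y_1y_2=-q\tilde q\,e^{i\varphi}$. Up to a function of $z$,

$$\mathcal L=-ig_0\varphi-\gamma\log\big(z^2-q^2-\tilde q^2+2q\tilde q\cos\varphi\big).$$

The second term depends only on the distance between two points of a plane, with radii $q,\tilde q$ and relative angle $\varphi$. The first term fixes the angular momentum. We recover the inverse-square potential as the radial part of free motion.

## 6. Concluding remarks

The Inozemtsev system has an integrable time discretization with an explicit Lagrangian 1-form, for any number of particles and five independent couplings. The construction rests on (2.9), in which the old and new positions appear together as the zeros of one elliptic function. Several questions remain.

- We have worked over $\mathbb C$ and have not studied real forms or their global dynamics. In the hyperbolic and rational cases we have treated only the principal branch.
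- The Lagrangian of type $A$ needs no edge variables. We do not know whether the $y_l$ can be eliminated in closed form for general $N$.
- The method uses the $2N\times2N$ Lax matrix, and it does not cover the exceptional root systems.

## Appendix A. The construction of the principal step

We prove Lemma 4. Put $\theta=1/(2N)$. Let $\alpha=\mathbf e+O(z)$ be the principal eigenvector of $L(q,-p;z)$, chosen holomorphically, and let $\psi(x)=\sum_b\alpha_b\Phi(x-q_b,z)$.

**The points $y$.** The function $sz\,\psi(q_a+zs)$ is holomorphic for bounded $s$ and small $z$, and equals $1+2Ns$ at $z=0$. Hence $\psi$ has a zero

$$y_a=q_a-\theta z+O(z^2)$$

which depends holomorphically on all the data. These are all $2N$ zeros of $\psi$, and we now label them by $a$. Their sum is small and congruent to $-z$, so it equals $-z$. Since $-y_{-a}=q_a+\theta z+O(z^2)$, the pair $(q,y)$ is regular for small $z\ne0$.

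**The new positions.** Put $\phi_a(s,z)=zF(q_a+zs)$, which is holomorphic near $s=z=0$. At $x=q_a+zs$, as $z\to0$,

$$z\big(\mu+g\zeta(z)\big)\to2Ng+c_0,\qquad z\frac{Y'}Y\to\frac1{s+\theta},\qquad zv\to c_0,\qquad \frac{Y(-x)}{Y(x)}\to\frac{s-\theta}{s+\theta}.$$

Therefore

$$\phi_a(s,0)=\frac{2\gamma s}{s+\theta},\qquad \phi_a(s,0)+\phi_{-a}(-s,0)=\frac{4\gamma s^2}{s^2-\theta^2}.\tag{A.1}$$

By (2.6), $\phi_a(s,z)+\phi_{-a}(-s,z)$ vanishes at $s=0$ for all $z$. Divide it by $s$ and apply the implicit function theorem. This gives a second zero $\tilde s_a=z\xi_a+O(z^2)$, which is holomorphic and satisfies $\tilde s_{-a}=-\tilde s_a$.

Put $\tilde q_a=q_a+z\tilde s_a$. Then $(\tilde q,y)$ is regular for small $z\ne0$. The function $[F(x)+F(-x)]/K(x)$ is elliptic and has no poles, so (2.9) holds.

**The new momenta.** By (2.10),

$$\tilde p_a+p_a=\frac{\phi_a(\tilde s_a,z)-\phi_a(0,z)}z+\tilde G_a-G_a.$$

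This is holomorphic at $z=0$. By (A.1) its value there is $2\gamma\xi_a/\theta=4N\gamma\xi_a$, which proves (4.3).

**The Lagrangian.** To leading order in $z$,

$$T(y_a)\sim\tilde T(y_a)\sim-\theta z\,T'(q_a),\qquad Y'(y_a)\sim T'(q_a),\qquad Y(-y_a)\sim-2\theta z\,T'(q_a).$$

Hence $\kappa_a\sim-\theta z/2$ and $\kappa\sim-z/2$. Also $\sigma(y_i+y_{-i})\sim-z/N$. On substitution in (3.6), the remaining factors cancel at $z=0$, and we obtain the stated values of $z^{2N-2}A$ and $zA_k$. ∎

## Appendix B. The proof of the closure relation

We prove Theorem 3 for principal steps first, and then continue analytically to all branches.

**Principal steps.** For small $z_1,z_2$ the principal steps commute, by Proposition 5. Let $D$ be the left-hand side of (3.8), with the logarithms fixed as in Section 4. The constants and the terms $\mu_0\log z_j$ cancel. So $D$ is holomorphic in $(q,p,z_1,z_2)$ and vanishes at $z_1=z_2=0$.

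Apply (3.3) to the four edges. The terms $p\cdot dq$ cancel at each corner. The terms $\mu_j\,dz_j$ cancel between opposite edges. Thus $dD=0$, and so $D=0$.

Now let the couplings vary as well. Formula (3.3) acquires the additional terms

$$\log A\;dg+\frac12\sum_k\log A_k\;dg_k.$$

Since $D$ vanishes identically, the coefficients of $dg$ and of each $dg_k$ in $dD$ vanish. This is (3.7) for principal steps.

**Irreducibility of the spectral curve.** Call the couplings *non-resonant* if $g$ is not a rational linear combination of $c_0,\dots,c_3$. We claim that $\det(\mu-L(u))$ is then irreducible over the field of elliptic functions of $u$, for every $(q,p)$.

Suppose it is a product of two monic factors of positive degree. Near $u=0$ the principal eigenvalue is a root of only one of them. Let the other have degree $n\ge1$. The sum of its roots is an elliptic function with at most simple poles at the $\omega_k$.

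The residue of this function at $\omega_k$ is a sum of $n$ eigenvalues of the matrix (2.3). For $k\ne0$ these are $\pm c_k$, because $e^{2\eta_kQ}R$ is an involution. For $k=0$ they are $-g\pm c_0$, because $\mu_0$ has been excluded. The residues sum to zero, so $ng\in\sum_k\mathbb Zc_k$. This is a contradiction.

It follows that the pairs $(u,\mu)$, where $u\in\mathbb C/\Lambda$ is not a half-period and $\mu$ is a simple eigenvalue of $L(u)$, form a nonempty connected Riemann surface.

**Analytic continuation.** Keep the couplings non-resonant. Let $\mathcal X$ be the set of all $(q,p;z_1,\mu_1;z_2,\mu_2)$ with both $(z_j,\mu_j)$ on this surface. It is a complex manifold with local coordinates $(q,p,z_1,z_2)$. Its projection to the connected phase space is open and surjective, with connected fibres. Hence $\mathcal X$ is connected.

The eigenvector of a simple eigenvalue is locally holomorphic on $\mathcal X$. So is the divisor $y$ that it defines through (2.5). Regularity of $(q,y)$ therefore fails only on an analytic subset. Off this subset the coefficients of $\Pi$ are holomorphic, and the remaining conditions for a step fail on a further analytic subset. Where the step exists, its end point is holomorphic.

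We repeat this for each of the four edges. By Proposition 1 the eigenvalues stay simple. None of the removed subsets is the whole space, since squares of principal steps exist. Removing a proper analytic subset leaves a complex manifold connected. Thus the set $\mathcal X^\circ$ on which all four steps exist is connected, open and dense.

The two end points are holomorphic maps from $\mathcal X^\circ$ to the phase space. They agree on a nonempty open set of principal squares, so they agree everywhere.

The ratio of the two sides of (3.7) does not depend on the representatives modulo $\Lambda$, by ellipticity. Nor does it depend on the labelling, since relabelling a corner changes the two adjacent factors $A$ by the same sign. It is therefore a single-valued holomorphic function on $\mathcal X^\circ$. It equals $1$ on an open set, and hence everywhere.

**Resonant couplings.** The $c_k$ depend only on the $\nu_k$, so non-resonant couplings are dense. Simplicity of the eigenvalues and existence of the four steps persist under a small change of the couplings, and all quantities vary continuously. Commutativity and (3.7) therefore hold for all couplings satisfying (2.1). Taking logarithms gives (3.8). ∎
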